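\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{natbib}
\usepackage{times}
\usepackage{algorithm}

\def\T{{\mathrm{\scriptstyle T}}}
\newcommand{\argmin}{\operatorname*{arg \ min}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\title{Estimating sparse characteristics of a precision matrix\\ without a sample covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a sparse characteristic $\Omega_* B_*$ of a precision matrix can be estimated from a noisy version of $B_*$ alone. The precision matrix may be dense, and the number $b$ of columns of $B_*$ may be logarithmic in the dimension. Our estimators minimize a convex quadratic loss derived from the symmetry of $B_*^\T \Omega_* B_*$. We establish the minimax rate at every signal strength: if $n \geq 0$ observations are available for estimating the covariance, then the effective sample size is $n+b$. Consequently, sparse discriminant vectors can be estimated from one observation per class, and sparse multivariate regressions can be fit from marginal associations with no reference sample. We also prove that $B_*$ determines the characteristic up to scale for almost every covariance matrix, and that for large $b$ no estimator obtained by plugging in a precision matrix estimator is both sparse and consistent.
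\end{abstract}

\section{Introduction}

Discriminant vectors, regression coefficients and optimal portfolios have the form $\beta_* = \Omega_* B_*$, where $\Omega_* = \Sigma_*^{-1}$ is a $p \times p$ precision matrix and $B_* \in \R^{p \times b}$ contains means or cross-covariances. When $p$ is large and $\beta_*$ is sparse, this product can be estimated directly \citep{cai2011, fan2012, mai2012, chen2016, mai2019, cai2019}. A typical direct method adds a penalty to
\begin{equation}\label{direct}
\tr(\beta^\T S \beta) - 2\,\tr(\hat B^\T \beta),
\end{equation}
where $\hat B$ estimates $B_*$ and $S$ is a sample covariance matrix based on $n$ observations. \citet{molstad2018} called $A\Omega_* B_* - C_0$, for given matrices $A$ and $C_0$, a characteristic of $\Omega_*$. They estimated the whole precision matrix by
\begin{equation}\label{MR}
\argmin_{\Omega \in \mathbb{S}_+^p} \left\{ \tr(S\Omega) - \log\det(\Omega) + \lambda |A \Omega \hat B - C_0|_1 \right\},
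\end{equation}
where $\mathbb{S}_+^p$ is the cone of symmetric positive definite matrices and $|\cdot|_1$ sums the absolute entries.

Both approaches learn the covariance from $S$. If each column of $\beta_*$ has $s$ nonzero entries, the theory of the direct methods requires $n$ to be much larger than $s \log p$, and for a single column this cannot be avoided \citep{li2022}. In some problems, however, $n = 0$. There is no pooled sample covariance matrix when each class is observed once, and genetic studies often release $\hat B$ but not $S$. The two approaches also differ in one respect: only \eqref{MR} requires that a single symmetric matrix map the columns of $\hat B$ to those of the estimate. It is natural to ask how much information this structure carries.

We show that it can replace the sample covariance matrix. If $\beta_*$ has $k = sb$ nonzero entries and spectral norm at most $R$, in units of the noise, then under the conditions of Theorem~\ref{thm:minimax} the minimax squared error is of order
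\begin{equation}\label{rate}
\min\left\{ bR^2, \; k \left( 1 + \frac{R^2}{n+b} \right) \log p \right\}.
\end{equation}
Thus every column of $\hat B$ is worth one observation of the covariance, although its mean is unknown, dense and possibly far larger than its noise. With $n=0$, the error is negligible compared with $bR^2$ once $b$ and $R^2$ are much larger than $s\log p$. A sparsity-constrained estimator attains \eqref{rate} for every $R$, and a convex relaxation attains it under a bound on the signal. The symmetry has to be imposed softly. If it is imposed exactly, as in \eqref{MR}, then in the same regime no sparse estimator of a well-conditioned $\beta_*$ is consistent. Our results are theoretical, and we report no numerical experiments.

\section{Proposed method}\label{proposed}

Suppose that $b \geq 2$ and that the only observation is
\begin{equation}\label{model}
\hat B = D^\T (D \beta_* + E),
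\end{equation}
where $D \in \R^{N \times p}$ is unknown and nonrandom, and $E \in \R^{N \times b}$ is standardized noise. Write $\Sigma_* = D^\T D$ and $B_* = \Sigma_*\beta_*$. When the entries of $E$ are independent standard normal variables, the columns of $\hat B - B_*$ are independent ${\rm N}_p(0, \Sigma_*)$ vectors. They cannot be used in \eqref{direct}, because $B_*$ is unknown. Nor can $\hat B \hat B^\T/b$ stand in for $S$, because its bias $B_*B_*^\T/b$ grows with the signal.

We propose the convex quadratic loss
\begin{equation}\label{loss}
L(\beta) = \frac{1}{2b} \| \hat B^\T \beta - \beta^\T \hat B \|_F^2 - 2\,\tr(\hat B^\T \beta),
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Since $B_*^\T\beta_* = \beta_*^\T\Sigma_*\beta_*$ is symmetric, the signal cancels from the first term at $\beta = \beta_*$. The noise that remains supplies the missing quadratic form: if the entries of $E$ are uncorrelated with unit variance and $H = \beta - \beta_*$, then
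$$
\mathbb{E}\{L(\beta)\} = \frac{b-1}{b}\,\tr(\beta^\T\Sigma_*\beta) - 2\,\tr(B_*^\T\beta) + \frac{1}{2b}\|B_*^\T H - H^\T B_*\|_F^2 .
$$
Apart from the factor $(b-1)/b$, this is the population version of \eqref{direct} plus a nonnegative term that vanishes at $\beta_*$.

Let $\|\cdot\|$ be the spectral norm and let $|\cdot|_0$ count nonzero entries. For a compact set $\cB \subset \R^{p\times b}$, we estimate $\beta_*$ with
\begin{equation}\label{est0}
\hat\beta \in \argmin_{\beta \in \cB} L(\beta).
\end{equation}
Our main example is $\cB(k,R) = \{\beta : |\beta|_0 \leq k, \ \|\beta\| \leq R\}$ with $k \geq 1$. For the general characteristic in \eqref{MR}, with $A$ of rank $p$, the first constraint becomes $|A\beta - C_0|_0 \leq k$. Some bound on $\beta$ is needed, because $L$ decreases linearly along the sparse direction $e_ie_i^\T \hat B$, where $e_i$ is the $i$th standard basis vector. A convex counterpart of \eqref{est0} is
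\begin{equation}\label{est1}
\tilde\beta \in \argmin_{\|\beta\| \leq R} \Big\{ L(\beta) + \lambda \sum_{i,j} w_i |\beta_{ij}| \Big\}, \qquad w_i = \max\big(1, \, b^{-1/2}\|\hat B^\T e_i\|\big),
\end{equation}
where $\lambda > 0$ is a tuning parameter.

The first application is linear discriminant analysis without replication. Suppose that we have one observation $x_j \sim {\rm N}_p(\mu_{*j}, \Sigma_*)$ from each of $b$ classes, and that $\mu_{*j} = \mu_{*0} + \Sigma_*\gamma_{*j}$, where $\mu_{*0}$ is arbitrary and $\gamma_* = (\gamma_{*1}, \dots, \gamma_{*b})$ is sparse. Classes $j$ and $l$ have discriminant vector $\Omega_*(\mu_{*j} - \mu_{*l}) = \gamma_{*j} - \gamma_{*l}$. If $J$ is the $b\times b$ centering matrix, then $\hat B = (x_1, \dots, x_b)J$ satisfies \eqref{model} with $D = \Sigma_*^{1/2}$ and $\beta_* = \gamma_* J$, so we use $\cB = \{\gamma J: \gamma \in \cB(k,R)\}$. Earlier methods for many classes either take $\Sigma_*$ as known or estimate it from within-class replicates \citep{abramovich2019, mai2019}.

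The second application is the regression $Y = X\beta_* + E$ with $b$ responses, when only the marginal associations $\hat B = X^\T Y$ are released. This is \eqref{model} with $D = X$. The usual remedy is to use \eqref{direct} with $S$ computed from an external reference sample \citep{mak2017}. \citet{li2022} found the minimax rate for one response, and \citet{knight2023} treated several responses with a common support or a low-rank coefficient matrix. The bounds in both papers need a large reference sample. Our method needs none, and it is suited to the complementary case in which the responses depend on different predictors.

If $n$ further observations from ${\rm N}_p(0,\Sigma_*)$ are available, we append them to $\hat B$ as columns, replace $b$ by $n+b$, and constrain the new columns of $\beta$ to be zero.

The symmetry of $B^\T\beta$ is the classical condition for $\Omega B = \beta$ to have a symmetric solution $\Omega$ when $B$ has full column rank. It appears, for instance, in quasi-Newton methods with several secant equations \citep{schnabel1983}. We know of no earlier use of it as a substitute for $S$. The factorization $B_* = \Sigma_*\beta_*$ is also an instance of dictionary learning \citep{spielman2012}. An unrestricted square dictionary requires $b > p$, since otherwise every $\beta$ of rank $b$ is compatible with a $B_*$ of rank $b$. For a symmetric dictionary we recover $\beta_*$ from far fewer columns, without recovering the dictionary.

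\section{Computation}

\subsection{Three-operator splitting algorithm}

The objective in \eqref{est1} is the sum of a smooth function, a weighted $L_1$ norm and the indicator of a spectral norm ball, so we apply the splitting method of \citet{davis2017}. Let ${\rm soft}(x,\phi) = {\rm sign}(x)\max(|x|-\phi,0)$.

\begin{algorithm}
\caption{Three-operator splitting algorithm for \eqref{est1}}\label{alg}
Initialize $\Gamma \in \R^{p\times b}$ and set $\tau = b/(4\|\hat B\|^2)$. Iterate Steps 1--4.
\begin{tabbing}
\textit{Step 1.} Obtain $\Theta$ from $\Gamma$ by replacing each singular value $\sigma$ with $\min(\sigma,R)$;\\
\textit{Step 2.} Compute the gradient $G = 2b^{-1}\hat B(\hat B^\T\Theta - \Theta^\T\hat B) - 2\hat B$;\\
\textit{Step 3.} Set $\beta_{ij} = {\rm soft}(2\Theta_{ij} - \Gamma_{ij} - \tau G_{ij}, \, \tau\lambda w_i)$ for all $(i,j)$;\\
\textit{Step 4.} Replace $\Gamma$ with $\Gamma + \beta - \Theta$.
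\end{tabbing}
\end{algorithm}

\subsection{Convergence and implementation}

The gradient of $L$ is Lipschitz with constant $1/\tau$, and \eqref{est1} has a solution because its feasible set is compact. The iterates $\beta$ therefore converge to a solution \citep{davis2017}. For $b \leq p$, an iteration costs $O(pb^2)$ operations and forms no $p\times p$ matrix. In contrast, computing \eqref{est0} over $\cB(k,R)$ involves a search over supports, as in best subset selection.

\section{Statistical properties}

We begin with the noiseless problem. Call a matrix $(s,t)$-sparse if it has at most $s$ nonzero entries in each column and at most $t$ in each row.

\begin{theorem}\label{thm:ident}
Let $\beta_* \in \R^{p\times b}$ be any $(s,t)$-sparse matrix of rank $b$, and suppose that $b \geq 8st$. For Lebesgue-almost every $\Sigma_* \in \mathbb{S}^p_+$, the matrix $B_* = \Sigma_*\beta_*$ has the following property: every $(s,t)$-sparse $\beta$ for which $B_*^\T\beta$ is symmetric is a scalar multiple of $\beta_*$.
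\end{theorem}

In particular, every precision matrix $\Omega$ that makes $\Omega B_*$ $(s,t)$-sparse gives the same characteristic up to scale. The threshold does not depend on $p$. For bounded $t$ it has the right order: if each column of $\beta_*$ has $s$ nonzero entries and $3 \leq b \leq 2s$, then the $b(b-1)/2$ symmetry equations have at least two independent solutions on the support of $\beta_*$. The exceptional set in Theorem~\ref{thm:ident} can contain $I_p$. The remaining results, which concern \eqref{model}, have no exceptional set.

Let $\varphi_j(\cdot)$ denote the $j$th largest eigenvalue. We use the following assumptions.

\begin{assumption}\label{A1}
The noise is $E = Z\Psi^{1/2}$, where $Z$ has independent entries with mean zero and variance one, and $\Psi$ is positive semidefinite with $|\tr(\Psi) - b| \leq 1$. For a constant $\psi \geq 1$, $\|\Psi\| \leq \psi$ and $\mathbb{E}\{\exp(Z_{ij}^2/\psi)\} \leq 2$ for all $(i,j)$.
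\end{assumption}

\begin{assumption}\label{A2}
For a constant $\kappa \geq 1$, $\varphi_1(\Sigma_*) \leq \kappa$.
\end{assumption}

\begin{assumption}\label{A3}
For the same constant, $\varphi_p(\Sigma_*) \geq 1/\kappa$.
\end{assumption}

Assumption~\ref{A1} allows the columns of $E$ to have an unknown correlation. Only their average variance is known, and this fixes the scale left open by Theorem~\ref{thm:ident}. Assumptions~\ref{A2} and~\ref{A3} together are the eigenvalue condition of \citet{molstad2018}. Throughout, $C$ and $c$ are positive constants that depend only on $\psi$ and $\kappa$ and may change from line to line.

For $m > 0$ and a matrix $\Delta$ with $b$ columns, define
$$
\|\Delta\|_{(m)}^2 = \max\left\{ \tr(\Delta Q\Delta^\T) : 0 \preceq Q \preceq I_b, \ \tr(Q) \leq m \right\}.
$$
For integer $m$ this is the sum of the $m$ largest squared singular values. Our general bound places no condition on $D$.

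\begin{theorem}\label{thm:general}
Suppose that Assumption~\ref{A1} holds, that $\beta_* \in \cB$, and that $\cB$ is contained in a union of $M$ affine subspaces of dimension at most $d$. If $u \geq \log M + (d+1)\log(2b)$, then with probability at least $1 - e^{-u}$, every solution of \eqref{est0} satisfies
$$
\|D(\hat\beta - \beta_*)\|_F^2 \leq C \left\{ u + \frac{u}{b}\|D\beta_*\|^2 + \|D\hat\beta\|_{(u/b)}^2 \right\}.
$$
\end{theorem}

The first term is the usual bound for least squares with $D$ known. The other two are the cost of not observing $D$, and the spectral constraint in $\cB(k,R)$ controls them.

\begin{corol}\label{cor}
Suppose that Assumption~\ref{A1} holds and $\beta_* \in \cB = \cB(k,R)$.

(i) Under Assumption~\ref{A2}, with probability at least $1 - 1/(pb)$,
$$
\|D(\hat\beta - \beta_*)\|_F^2 \leq C k \left(1 + \frac{R^2}{b}\right)\log(pb).
$$

(ii) Suppose instead that $D = X$ is independent of $E$ and has independent ${\rm N}_p(0,\Sigma_0)$ rows, with $\varphi_1(\Sigma_0) \leq \kappa$. Then with probability at least $1 - 2/(pb) - 2e^{-N}$,
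$$
\frac{1}{N}\|X(\hat\beta - \beta_*)\|_F^2 \leq C k \left( \frac{1 + R^2}{N} + \frac{R^2}{b} \right) \log(pb).
$$
\end{corol}

Part (i) holds with the same proof for the set $\cB$ used for discriminant analysis in Section~\ref{proposed}. It also holds for the general characteristic with $A \in \R^{a \times p}$ of rank $p$, if $\log(pb)$ is replaced by $\log(ab)$. Part (ii) allows $p$ to be far larger than $N$ and $b$. Per response, its bound has the form of the rate of \citet{li2022}, with $b$ in place of the size of the reference sample and $R$ in place of the norm of the coefficient vector. For bounded $R$ and $b \geq N$, it is the usual rate $k\log(pb)/N$ for individual-level data.

We next show that the bound in part (i) is optimal. Suppose that the columns of $\hat B - \Sigma_*\beta_*$, together with $n \geq 0$ further observations, are independent ${\rm N}_p(0,\Sigma_*)$ vectors. Let $\mathcal{P}$ be the set of pairs $(\Sigma_*,\beta_*)$ such that $\beta_* \in \cB(k,R)$ and the eigenvalues of $\Sigma_*$ lie in $[1/2,2]$. Define
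$$
\mathcal{R}(\ell) = \min\left\{ bR^2, \; k\ell\left(1 + \frac{R^2}{n+b}\right) \right\}.
$$

\begin{theorem}\label{thm:minimax}
Let $k = sb$ for an integer $s \geq 2$, and let $p \geq 65k$. For all $R > 0$ and $n \geq 0$,
$$
c\,\mathcal{R}\{\log(p/k)\} \leq \inf_{\bar\beta}\sup_{\mathcal{P}} \mathbb{E}\|\bar\beta - \beta_*\|_F^2 \leq C\,\mathcal{R}[\log\{p(n+b)\}],
$$
where the infimum is over all estimators. The estimator \eqref{est0}, with the $n$ observations appended as in Section~\ref{proposed}, attains the upper bound.
\end{theorem}

Both sides have the order \eqref{rate} when $k \leq p^{1-\epsilon}$ and $n \leq p^{1/\epsilon}$ for a fixed $\epsilon > 0$. We prove the lower bound involving $n+b$ on a family in which $B_*$ is fixed. That term would therefore be paid even if $B_*$ were revealed, in which case the columns of $\hat B - B_*$ would be ordinary observations.

These bounds are informative when the stable rank $\|\beta_*\|_F^2/\|\beta_*\|^2$ is large. For $n=0$, it must be large compared with $s\log(pb)$. This excludes the case in which all columns share the same $s$ variables.

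We now turn to the convex estimator. Let $\cG$ be the support of $\beta_*$, and let $\xi = \sum_{(i,j)\in\cG} w_i^2$.

\begin{theorem}\label{thm:convex}
Under Assumptions~\ref{A1}--\ref{A3}, suppose that $\beta_* \in \cB(k,R)$ and $\lambda = K\{(1 + R^2/b)\log(pb)\}^{1/2}$, where $K$ exceeds a constant depending only on $\psi$ and $\kappa$. With probability at least $1 - 1/(pb)$, every solution of \eqref{est1} satisfies (i) $\|\tilde\beta - \beta_*\|_F^2 \leq C\lambda^2\xi$ and (ii) $|\tilde\beta - \beta_*|_1 \leq C\lambda\xi$. Moreover,
$$
\mathbb{E}(\xi) \leq Ck(1+\chi), \qquad \chi = \frac{1}{kb}\sum_{(i,j)\in\cG}\|B_*^\T e_i\|^2 .
$$
\end{theorem}

Up to a constant, $\chi$ is the average squared marginal signal-to-noise ratio of the active variables over all $b$ columns. When it is bounded, $\tilde\beta$ has the rate in Corollary~\ref{cor}(i). If each row of $\beta_*$ has at most $t$ nonzero entries, then $\chi \leq \kappa^2R^2\min(1/b, \, t/k)$. Thus $R^2 = O\{\max(b,k/t)\}$ suffices, and this range includes signals for which the bias of $\hat B\hat B^\T/b$ does not vanish. For stronger signals our bound for $\tilde\beta$ loses the factor $1+\chi$. We do not know whether a polynomial-time estimator attains the minimax rate for every $R$.

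Finally, consider plug-in estimators $\bar\Omega\hat B$ with $\bar\Omega$ symmetric. They make the first term of \eqref{loss} exactly zero, which forces them to fit the noise in every symmetry equation.

\begin{theorem}\label{thm:plugin}
Under Assumption~\ref{A1}, with probability at least $1 - 1/(pb)$, every symmetric $\bar\Omega \in \R^{p\times p}$ satisfies
$$
\|D(\bar\Omega\hat B - \beta_*)\|_F \geq c\|D\beta_*\|_F - \left\{ \frac{|\bar\Omega\hat B|_0 \log(pb)}{b} \right\}^{1/2}\|D\beta_*\| .
$$
\end{theorem}

Suppose that the singular values of $D\beta_*$ have a common order. Then a plug-in estimator with vanishing relative error needs at least of order $b/\log(pb)$ nonzero entries per column, however sparse $\beta_*$ is. The bound is simultaneous over $\bar\Omega$, so it applies to \eqref{MR} for every tuning parameter and every $n$, and to estimators that know $\Sigma_*$. Plug-in estimators with $O(s)$ nonzero entries per column thus fail when $b$ is much larger than $s\log(pb)$, which is the regime in which \eqref{est0} no longer needs $S$.

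\section*{Supplementary Material}
The Supplementary Material, which follows the references, contains the proofs of Theorems~\ref{thm:ident}--\ref{thm:plugin} and Corollary~\ref{cor}.

\clearpage
\begin{center}
{\Large Supplementary Material for ``Estimating sparse characteristics of a precision matrix without a sample covariance matrix''}
\end{center}

\section{Proofs}

\subsection{Notation}

For $U, V \in \R^{N\times b}$, let $\langle U,V\rangle = \tr(U^\T V)$ and $[U,V] = (2b)^{-1/2}(U^\T V - V^\T U)$. Put $\theta_* = D\beta_*$ and $Y = \theta_* + E$, and define
$$
q(\Delta) = \|[Y,\Delta]\|_F, \qquad g(\Delta) = \langle [E,\theta_*], [Y,\Delta]\rangle - \langle Y,\Delta\rangle .
$$
Thus $q$ is a random seminorm and $g$ is a random linear function. Because $\hat B^\T\beta = Y^\T D\beta$ and $[Y,\theta_*] = [E,\theta_*]$,
\begin{equation}\label{expand}
L(\beta_* + H) - L(\beta_*) = q(DH)^2 + 2g(DH).
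\end{equation}

The function $\|\cdot\|_{(m)}$ is a norm, is nondecreasing in $m$, and equals $\|\cdot\|_F$ when $m \geq b$. Directly from its definition,
\begin{equation}\label{kyfan}
\|\Delta\|_{(m)} \leq \min(\|\Delta\|_F, \, m^{1/2}\|\Delta\|), \qquad \|\Delta\|^2_{(\alpha m)} \leq \alpha\|\Delta\|^2_{(m)} \quad (\alpha \geq 1).
\end{equation}

Let $z = {\rm vec}(Z)$. We identify a linear map of $z$ with its matrix. For a fixed vector $v$, fixed matrices $G$ and $T$, and $u \geq 1$, each of the following holds with probability at least $1 - 2e^{-u}$:
\begin{align}
|v^\T z| &\leq C\|v\|u^{1/2}, \label{F1}\\
|z^\T Gz - \tr(G)| &\leq C(\|G\|_Fu^{1/2} + \|G\|u), \label{F2}\\
\|Tz\| &\leq C(\|T\|_F + \|T\|u^{1/2}). \label{F3}
\end{align}
The first is the sub-Gaussian tail bound, the second is the Hanson--Wright inequality \citep{rudelson2013}, and the third follows from the second with $G = T^\T T$. We also use the fact that the unit ball and the unit sphere of a $d$-dimensional normed space have $\epsilon$-nets with at most $(1+2/\epsilon)^d$ points; see \citet{vershynin2018} for these standard tools.

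\subsection{Proof of Theorem \ref{thm:ident}}

The first lemma counts the conditions that a false solution imposes on $\Sigma_*$. Its step on cyclic subspaces goes back to \citet{taussky1959}.

\begin{lemma}\label{lem:rank}
Let $U, V \in \R^{p\times b}$ with $\rank(U) = b \geq 2$, and let $r = \min_{\alpha\in\R}\rank(V - \alpha U)$. The linear map $F_V(\Sigma) = U^\T\Sigma V - V^\T\Sigma U$, defined on symmetric matrices, has rank at least $(b/2)\min(r, b/2)$.
\end{lemma}

\begin{proof}
Multiplying $U$ and $V$ on the left by an invertible matrix changes neither $r$ nor the range of $F_V$. We may therefore take $U^\T = (I_b, 0)$ and write $V^\T = (V_1^\T, V_2^\T)$. A skew-symmetric $\Lambda$ is orthogonal to the range of $F_V$ if and only if $V\Lambda U^\T = U\Lambda V^\T$, that is,
\begin{equation}\label{coker}
V_2\Lambda = 0, \qquad V_1\Lambda = \Lambda V_1^\T .
\end{equation}
We bound the dimension of the space of solutions.

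Let the columns of $Q \in \R^{b\times v}$ be an orthonormal basis of the largest $V_1$-invariant subspace contained in the kernel of $V_2$, and write $V_1Q = QG$. By \eqref{coker}, the range of $\Lambda$ lies in this subspace. If $v = 0$, then $\Lambda = 0$ and $\rank(F_V) = b(b-1)/2 \geq b^2/4$. Otherwise $\Lambda = Q\Lambda_0Q^\T$, where $\Lambda_0$ is skew-symmetric and $G\Lambda_0 = \Lambda_0G^\T$.

By the rational canonical form, $\R^v$ is a direct sum of subspaces $\mathcal{C}_1, \dots, \mathcal{C}_h$ that are cyclic for $G^\T$, where $h$ is the largest geometric multiplicity of a complex eigenvalue of $G$. Let their generators be $x_1, \dots, x_h$ and their dimensions $n_1 \geq \dots \geq n_h$. Every matrix $\Lambda_0(G^\T)^j$ is skew-symmetric, so the form $x^\T\Lambda_0y$ vanishes on each $\mathcal{C}_i\times\mathcal{C}_i$. Since $\{(G^\T)^jx_i\}^\T\Lambda_0y = x_i^\T\Lambda_0(G^\T)^jy$, the form is determined by the values $x_i^\T\Lambda_0y$ for $y \in \mathcal{C}_l$ and $i<l$. The space of solutions thus has dimension at most
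$$
\sum_{i<l} n_l \leq \frac12\sum_{i<l}(n_i + n_l) = \frac{(h-1)v}{2} \leq \frac{(h-1)b}{2},
$$
and so $\rank(F_V) \geq b(b-h)/2$.

If $h \leq b/2$, the proof is complete. If $h > b/2$, the eigenvalue $\alpha$ of multiplicity $h$ is real, because its conjugate has the same multiplicity. Each corresponding eigenvector $x$ of $G$ satisfies $(V - \alpha U)Qx = 0$, so $b - h \geq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident}]
Take $U = \beta_*$ in Lemma~\ref{lem:rank}. Suppose that the conclusion fails at $\Sigma_*$ for some $\beta$. Choose $\alpha$ to minimize $r = \rank(\beta - \alpha\beta_*)$, and put $H = \beta - \alpha\beta_*$. Then $H$ is nonzero and $(2s,2t)$-sparse, and $F_H(\Sigma_*) = 0$. The row space of $H$ is spanned by $r$ of its rows, so $H$ has at most $2tr$ nonzero columns. Using $b \geq 8st$ and Lemma~\ref{lem:rank},
$$
|H|_0 \leq 2s\min(2tr, b) \leq (b/2)\min(r, b/2) \leq \rank(F_H).
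$$
After scaling $H$, the pair $(H,\Sigma_*)$ therefore belongs, for some nonempty support $\mathcal{S}$, to the semialgebraic set
$$
\mathcal{I}_{\mathcal{S}} = \left\{ (H,\Sigma) : {\rm supp}(H) = \mathcal{S}, \ \|H\|_F = 1, \ \rank(F_H) \geq |\mathcal{S}|, \ \Sigma = \Sigma^\T, \ F_H(\Sigma) = 0 \right\}.
$$
Here $H$ ranges over a set of dimension at most $|\mathcal{S}| - 1$, and for each $H$ the matrices $\Sigma$ form a subspace of codimension at least $|\mathcal{S}|$. Hence $\dim(\mathcal{I}_{\mathcal{S}}) < p(p+1)/2$. Projection does not increase semialgebraic dimension \citep{bochnak1998}, so the projection of $\mathcal{I}_{\mathcal{S}}$ onto its second coordinate has measure zero. There are finitely many supports.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

The seminorm $q$ can vanish on sparse matrices, so the usual restricted eigenvalue condition fails. We show that the failure is confined to a few singular directions, whatever the size of $\theta_*$. We also bound $g$ in terms of $q$ itself, so that a large signal adds to the curvature as much as it adds to the gradient.

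\begin{lemma}\label{lem:point}
Under Assumption~\ref{A1}, fix $\Delta \in \R^{N\times b}$ and $u \geq 1$, and let $m = u/b$ and $\delta = u^{1/2} + m^{1/2}\|\theta_*\|$. With probability at least $1 - Ce^{-u}$,
\begin{align}
\|\Delta\|_F &\leq C\{q(\Delta) + \|\Delta\|_{(m)}\}, \label{curv}\\
|g(\Delta)| &\leq C\delta\{q(\Delta) + \|\Delta\|_F\}. \label{grad}
\end{align}
\end{lemma}

\begin{proof}
Let $j = \lfloor m\rfloor$ if $(m+2)\psi \leq b/2$, and let $j = b$ otherwise. In the second case $m \geq cb$: if $b \geq 8\psi$ then $m \geq b/(4\psi)$, and if $b < 8\psi$ then $m \geq 1/b \geq b/(64\psi^2)$. Thus $j \leq Cm$ in both cases. Let $I_b - P$ be the orthogonal projection onto $j$ leading right singular vectors of $\Delta$, so that $P = 0$ in the second case. By \eqref{kyfan} and the definition of $\|\cdot\|_{(m)}$,
\begin{equation}\label{split}
\|\Delta(I_b - P)\|_F \leq C\|\Delta\|_{(m)}, \qquad m^{1/2}\|\Delta P\| \leq \|\Delta\|_{(m)}.
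\end{equation}

For $U \in \R^{N\times b}$, let $T_U$ be the linear map $z \mapsto P[E,U]P = [EP,UP]$. Then
\begin{equation}\label{Top}
\|T_U\| \leq (2\psi/b)^{1/2}\|UP\|.
\end{equation}
The rows of $EP$ are independent with covariance $\Phi = P\Psi P$, so
\begin{equation}\label{moment}
\tr(T_U^\T T_V) = \mathbb{E}\langle T_Uz, T_Vz\rangle = b^{-1}\left\{ \tr(\Phi)\langle UP,VP\rangle - \langle UP\Phi, VP\rangle \right\}.
\end{equation}
Since $|\tr(\Phi) - b| \leq 1 + j\psi$ and $\|\Phi\| \leq \psi$,
\begin{equation}\label{bias}
|\tr(T_U^\T T_V) - \langle UP,VP\rangle| \leq (j+2)\psi b^{-1}\|UP\|_F\|VP\|_F .
\end{equation}
In particular $\|\Delta P\|_F^2/2 \leq \|T_\Delta\|_F^2 \leq 3\|\Delta P\|_F^2/2$, trivially so when $P=0$. By \eqref{split} and \eqref{Top}, the quantity $\eta = u^{1/2}\|T_\Delta\|$ is at most $C\|\Delta\|_{(m)}$.

We first prove \eqref{curv}. Let $\Xi = P[\theta_*,\Delta]P$, which is nonrandom, so that $P[Y,\Delta]P = \Xi + T_\Delta z$. Apply \eqref{F1} to $\langle \Xi, T_\Delta z\rangle$, and \eqref{F2} with $G = T_\Delta^\T T_\Delta$, to obtain
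\begin{align*}
q(\Delta)^2 \geq \|\Xi + T_\Delta z\|_F^2 &\geq \|\Xi\|_F^2 + \|T_\Delta\|_F^2 - C\eta(\|\Xi\|_F + \|T_\Delta\|_F + \eta)\\
&\geq \tfrac12\|\Xi\|_F^2 + \tfrac14\|\Delta P\|_F^2 - C\eta^2 .
\end{align*}
Together with \eqref{split}, this gives \eqref{curv}. It also gives
\begin{equation}\label{Xi}
\|\Xi\|_F \leq C\{q(\Delta) + \|\Delta\|_F\}.
\end{equation}

To prove \eqref{grad}, put $W = [E,\theta_*]$, $T_* = T_{\theta_*}$ and $\rho = m^{1/2}\|\theta_*\|$. By \eqref{Top}, $u^{1/2}\|T_*\| \leq C\rho$. We have the decomposition
\begin{align*}
g(\Delta) = {} & \langle W - PWP, [Y,\Delta]\rangle + \langle T_*z, \Xi\rangle + \left\{ \langle T_*z, T_\Delta z\rangle - \langle\theta_*P, \Delta P\rangle \right\}\\
& - \langle\theta_*(I_b - P), \Delta\rangle - \langle E,\Delta\rangle ,
\end{align*}
and we bound its five terms in turn.

The matrix $W - PWP$ is the orthogonal projection of $W$ onto a fixed space of skew-symmetric matrices of dimension at most $jb \leq Cu$. The map $z \mapsto W - PWP$ therefore has rank at most $Cu$ and spectral norm at most $Cb^{-1/2}\|\theta_*\|$. By \eqref{F3}, $\|W - PWP\|_F \leq C\rho$, so the first term is at most $C\rho\, q(\Delta)$ in absolute value. By \eqref{F1}, the second is at most $C\rho\|\Xi\|_F$, to which \eqref{Xi} applies.

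For the third term, \eqref{F2} with $G = T_*^\T T_\Delta$ gives
$$
|\langle T_*z, T_\Delta z\rangle - \tr(T_*^\T T_\Delta)| \leq Cu^{1/2}\|T_*\|(\|T_\Delta\|_F + \eta) \leq C\rho\|\Delta\|_F .
$$
Since $j \leq \min(b, Cm)$ and $m \geq 1/b$, we have $(j+2)b^{-1/2} \leq Cm^{1/2}$. Hence \eqref{bias} and $\|\theta_*\|_F \leq b^{1/2}\|\theta_*\|$ give $|\tr(T_*^\T T_\Delta) - \langle\theta_*P,\Delta P\rangle| \leq C\rho\|\Delta\|_F$.

The fourth term is at most $j^{1/2}\|\theta_*\|\|\Delta\|_F \leq C\rho\|\Delta\|_F$. By \eqref{F1}, the fifth is at most $Cu^{1/2}\|\Delta\|_F$. Adding the five bounds proves \eqref{grad}.
\end{proof}

\begin{lemma}\label{lem:unif}
Under Assumption~\ref{A1}, let $\mathcal{V} \subset \R^{N\times b}$ be a fixed subspace of dimension at most $d$, where $d \geq 1$, and let $1 \leq u \leq b^2$. With probability at least $1 - (Cb)^de^{-u}$, inequalities \eqref{curv} and \eqref{grad} hold for all $\Delta \in \mathcal{V}$.
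\end{lemma}

\begin{proof}
By \eqref{Top} and \eqref{moment} with $P = I_b$, the map $z \mapsto [E,\Delta]$ has spectral norm at most $Cb^{-1/2}\|\Delta\|_F$ and Frobenius norm at most $C\|\Delta\|_F$. Apply \eqref{F3} on a $1/2$-net of the Frobenius unit sphere of $\mathcal{V}$. Because $u \leq b^2$, except with probability $2\cdot5^de^{-u}$ we have $\|[E,\Delta]\|_F \leq Cb^{1/2}\|\Delta\|_F$ on $\mathcal{V}$.

Consider the nonrandom norm $\nu(\Delta) = \|[\theta_*,\Delta]\|_F + \|\Delta\|_F$ and the random norm $\hat\nu(\Delta) = q(\Delta) + \|\Delta\|_F$. On the preceding event, each is at most $C_1b^{1/2}$ times the other on $\mathcal{V}$, for a constant $C_1 \geq 1$. For a constant $\epsilon \leq 1/2$ to be chosen, take an $\epsilon/(C_1^2b)$-net of the $\nu$-unit sphere in the norm $\nu$. It has at most $(3C_1^2b/\epsilon)^d$ points, and we apply Lemma~\ref{lem:point} at each of them.

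Every $\Delta$ on that sphere has a net point $\Delta_0$ with $\hat\nu(\Delta - \Delta_0) \leq \epsilon/(C_1b^{1/2}) \leq \epsilon\hat\nu(\Delta)$. By \eqref{curv} at $\Delta_0$, there is a constant $C_2$, not depending on $\epsilon$, such that
$$
(1-\epsilon)\hat\nu(\Delta) \leq \hat\nu(\Delta_0) \leq C_2\{q(\Delta_0) + \|\Delta_0\|_{(m)}\} \leq C_2\{q(\Delta) + \|\Delta\|_{(m)} + \epsilon\hat\nu(\Delta)\}.
$$
Choosing $\epsilon = 1/(2 + 2C_2)$ proves \eqref{curv} on $\mathcal{V}$, by homogeneity. If $\bar g$ is the supremum of $|g|/\hat\nu$ over $\mathcal{V}\setminus\{0\}$, then \eqref{grad} at $\Delta_0$ and the linearity of $g$ give $\bar g \leq C\delta(1+\epsilon) + \epsilon\bar g$. This proves \eqref{grad} on $\mathcal{V}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The matrices $D(\beta - \beta_*)$ with $\beta \in \cB$ lie in $M$ fixed subspaces of dimension at most $d+1$. Let $u' = C'u$, with $C' \geq 1$ a constant so large that $M(Cb)^{d+1}e^{-u'} \leq e^{-u}$. Define $m$ and $\delta$ from $u'$, and put $\Delta = D(\hat\beta - \beta_*)$. We claim that with probability at least $1 - e^{-u}$,
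\begin{equation}\label{claim}
\|\Delta\|_F \leq C\{\delta + \|\Delta\|_{(m)}\}.
\end{equation}
If $u' > b^2$, this holds because $\|\Delta\|_{(m)} = \|\Delta\|_F$. Otherwise, apply Lemma~\ref{lem:unif} to each subspace. Since $L(\hat\beta) \leq L(\beta_*)$, \eqref{expand}, \eqref{grad} and \eqref{curv} give
$$
q(\Delta)^2 \leq 2|g(\Delta)| \leq C\delta\{q(\Delta) + \|\Delta\|_{(m)}\}.
$$
Thus $q(\Delta) \leq C\{\delta + \|\Delta\|_{(m)}\}$, and \eqref{curv} yields \eqref{claim}. Finally, by \eqref{kyfan},
$$
\|\Delta\|_{(m)} \leq C\|D\hat\beta\|_{(u/b)} + C(u/b)^{1/2}\|D\beta_*\| .
$$
Substituting this into \eqref{claim} and squaring completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\cB(k,R)$ lies in at most $(pb)^k$ subspaces of dimension at most $k$. We may take $u = 5k\log(pb)$ in Theorem~\ref{thm:general}, and we put $m = u/b$. Under Assumption~\ref{A2}, $\|D\beta\|_{(m)}^2 \leq m\|D\beta\|^2 \leq m\kappa R^2$ on $\cB(k,R)$, which proves (i).

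For (ii), apply Theorem~\ref{thm:general} conditionally on $X$. The matrix $X\beta_*$ has independent normal rows whose covariance has norm at most $\kappa R^2$. Hence $\|X\beta_*\|^2 \leq CR^2(N+b)$ with probability at least $1 - 2e^{-N}$ \citep[Section 4.4]{vershynin2018}.

To bound $\|X\hat\beta\|_{(m)}$, let $j = \min(b, \lceil m\rceil)$ and note that
$$
\|X\beta\|_{(m)}^2 \leq \min(1,m)\max\left\{ \|X\beta V\|_F^2 : V \in \R^{b\times j}, \ \|V\| \leq 1 \right\}.
$$
For fixed $\beta$ and $V$ of spectral norm at most one, \eqref{F3} gives $\|X\beta V\|_F^2 \leq C(Nj + u')$ with probability at least $1 - 2e^{-u'}$. For each support of $\beta$, take $1/4$-nets of the two spectral unit balls, of sizes at most $9^k$ and $9^{bj}$. By bilinearity, the maximum of $\|X\beta V\|_F$ is at most twice its maximum over the nets. A union bound with $u' = C(u + bj)$ shows that, with probability at least $1 - 1/(pb)$,
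$$
\sup_{\beta\in\cB(k,R)}\|X\beta\|_{(m)}^2 \leq CR^2\min(1,m)(Nj + bj + u) \leq CR^2m(N+b).
$$
Theorem~\ref{thm:general} now gives $\|X(\hat\beta - \beta_*)\|_F^2 \leq Cu\{1 + R^2(N+b)/b\}$, which is (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}

\begin{proof}
For the upper bound, the augmented matrix satisfies \eqref{model} with $n+b$ columns, $D = \Sigma_*^{1/2}$ and $\Psi = I_{n+b}$. Apply Theorem~\ref{thm:general} with $u = 5k\log\{p(n+b)\}$, as in Corollary~\ref{cor}(i). The squared error is at most $Cu\{1 + R^2/(n+b)\}$, except on an event of probability at most $(n+b)^{-2}$. It is always at most $4bR^2$. Taking expectations gives the upper bound.

For the lower bound we use Fano's inequality \citep{tsybakov2009} in the following form. Suppose that a family indexed by $\mathcal{W}$, with $|\mathcal{W}| \geq 4$, has pairwise Kullback--Leibler divergences at most $(\log|\mathcal{W}|)/4$, and that its parameters are at squared distance at least $\zeta$ from one another. Then the minimax squared error is at least $\zeta/16$.

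Let $\ell = \log(p/k)$, $k' = (s-1)b \geq k/2$ and $v = \lfloor(p-b)/k\rfloor \geq 64$. To each of the $b$ columns assign $s-1$ blocks of $v$ rows, all blocks being disjoint subsets of $\{1, \dots, p-b\}$. For $\omega \in \{1, \dots, v\}^{k'}$, let $\Gamma_\omega \in \{0,1\}^{(p-b)\times b}$ have a single one in each block, in the column assigned to that block and the row selected by $\omega$. Then $\|\Gamma_\omega\|^2 = s-1$. A Hamming ball of radius $k'/2$ has at most $2^{k'}v^{k'/2}$ points. Greedy selection therefore gives a set $\mathcal{W}$ with $|\mathcal{W}| \geq (v/4)^{k'/2} \geq 4$ such that
$$
\log|\mathcal{W}| \geq ck\ell, \qquad k' \leq \|\Gamma_\omega - \Gamma_{\omega'}\|_F^2 \leq 2k' \quad (\omega, \omega' \in \mathcal{W}, \ \omega \neq \omega').
$$
Below, $c_0$ is a sufficiently small positive constant.

For the first family, take $\Sigma_* = I_p$ and $\beta_*^\T = (0, \alpha\Gamma_\omega^\T)$, with $\alpha^2 = c_0\min(\ell, R^2/s)$. These pairs belong to $\mathcal{P}$, and the divergences are at most $\alpha^2k' \leq c_0k\ell$. The minimax risk is thus at least $\alpha^2k'/16 \geq c\min(k\ell, bR^2)$.

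For the second family, take $\alpha^2 = c_0\min\{\ell/(n+b), 1/s\}$ and
$$
\Omega_\omega = \begin{pmatrix} I_b & \alpha\Gamma_\omega^\T \\ \alpha\Gamma_\omega & I_{p-b} \end{pmatrix}, \qquad
B_* = \frac{R}{2}\begin{pmatrix} I_b \\ 0 \end{pmatrix}, \qquad
\beta_\omega = \Omega_\omega B_* = \frac{R}{2}\begin{pmatrix} I_b \\ \alpha\Gamma_\omega \end{pmatrix}.
$$
For $c_0 \leq 1/4$, the eigenvalues of $\Omega_\omega$ lie in $[1/2, 3/2]$ and $\beta_\omega \in \cB(k,R)$, so $(\Omega_\omega^{-1}, \beta_\omega) \in \mathcal{P}$. The means of the $n+b$ independent normal vectors do not depend on $\omega$. Since $x - 1 - \log x \leq C(x-1)^2$ on $[1/3,3]$, the divergences are at most
$$
C(n+b)\|\Omega_\omega - \Omega_{\omega'}\|_F^2 \leq C(n+b)\alpha^2k' \leq Cc_0k\ell .
$$
The minimax risk is thus at least $R^2\alpha^2k'/64 \geq c\min\{k\ell R^2/(n+b), bR^2\}$. The larger of the two lower bounds is at least $c\,\mathcal{R}(\ell)$.
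\end{proof}

\subsection{Proofs of Theorems \ref{thm:convex} and \ref{thm:plugin}}

\begin{lemma}\label{lem:sparse}
Under Assumption~\ref{A1}, with probability at least $1 - 1/(2pb)$, for every integer $h \geq 1$ and every $H \in \R^{p\times b}$ with $|H|_0 \leq h$,
$$
\|DH\|_F \leq C\{q(DH) + \|DH\|_{(m_h)}\}, \qquad m_h = h\log(pb)/b .
$$
\end{lemma}

\begin{proof}
Let $u_h = C'h\log(pb)$ for a large constant $C'$. If $u_h > b^2$, the inequality follows from \eqref{kyfan}. Otherwise, apply Lemma~\ref{lem:unif} to the image under $D$ of each of the at most $(pb)^h$ coordinate subspaces needed, and use \eqref{kyfan}. The total failure probability is at most $\sum_{h\geq1}(pb)^h(Cb)^h(pb)^{-C'h} \leq 1/(2pb)$.
\end{proof}

The next proof starts with the usual cone argument \citep{negahban2012}. It passes from sparse matrices to the cone by Maurey's random sparsification, as in the transfer principle of \citet{oliveira2016}.

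\begin{proof}[Proof of Theorem \ref{thm:convex}]
Write $|H|_w = \sum_{i,j}w_i|H_{ij}|$, and let $H_\cG$ agree with $H$ on $\cG$ and vanish elsewhere. Since $Y^\T De_i = \hat B^\T e_i$,
\begin{equation}\label{atoms}
q(De_ie_j^\T)^2 = b^{-1}\left( \|\hat B^\T e_i\|^2 - \hat B_{ij}^2 \right) \leq w_i^2 .
\end{equation}
Also $\|De_ie_j^\T\|_F \leq \kappa^{1/2}w_i$ and $\|\theta_*\| \leq \kappa^{1/2}R$. Apply \eqref{grad} to the $pb$ matrices $De_ie_j^\T$, with $u$ a large multiple of $\log(pb)$. For large $K$, with probability at least $1 - 1/(2pb)$, we obtain $|g(De_ie_j^\T)| \leq \lambda w_i/4$ for all $(i,j)$. We work on the intersection of this event with that of Lemma~\ref{lem:sparse}.

Let $H = \tilde\beta - \beta_*$. Because $\beta_*$ is feasible, \eqref{expand} gives
$$
q(DH)^2 \leq \tfrac12\lambda|H|_w + \lambda(|H_\cG|_w - |H_{\cG^c}|_w) = \tfrac32\lambda|H_\cG|_w - \tfrac12\lambda|H_{\cG^c}|_w .
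$$
By the Cauchy--Schwarz inequality, $|H_\cG|_w \leq \xi^{1/2}\|H\|_F$, so
\begin{equation}\label{cone}
q(DH)^2 \leq \tfrac32\lambda\xi^{1/2}\|H\|_F, \qquad |H|_w \leq 4\xi^{1/2}\|H\|_F .
\end{equation}
We may assume that $H \neq 0$, in which case $\cG$ is nonempty and $\xi \geq 1$.

Holding the data fixed, let $V$ be the random matrix that equals ${\rm sign}(H_{ij})|H|_ww_i^{-1}e_ie_j^\T$ with probability $w_i|H_{ij}|/|H|_w$. Its mean is $H$, and $\|V\|_F^2 + q(DV)^2 \leq 2|H|_w^2$ by \eqref{atoms}. The left side is a squared Euclidean norm of $V$. Some realization $H'$ of the average of $h$ independent copies of $V$ therefore has $|H'|_0 \leq h$ and
$$
\|H' - H\|_F^2 + q\{D(H' - H)\}^2 \leq 2|H|_w^2/h \leq 32\xi\|H\|_F^2/h .
$$
Apply Lemma~\ref{lem:sparse} to $H'$. By the triangle inequality, \eqref{kyfan}, Assumptions~\ref{A2} and~\ref{A3}, and $\|H\| \leq 2R$,
$$
\|H\|_F \leq C\left\{ q(DH) + m_h^{1/2}R + (\xi/h)^{1/2}\|H\|_F \right\}.
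$$
Lemma~\ref{lem:sparse} holds for all $h$ at once, so we may take $h = \lceil 4C^2\xi\rceil$ and absorb the last term. Then $m_hR^2 \leq C\lambda^2\xi$, and \eqref{cone} gives $\|H\|_F^2 \leq C(\lambda\xi^{1/2}\|H\|_F + \lambda^2\xi)$. This proves (i). Part (ii) follows from (i), \eqref{cone} and $|H|_1 \leq |H|_w$.

Finally, $w_i^2 \leq 1 + \|\hat B^\T e_i\|^2/b$ and $\mathbb{E}\|\hat B^\T e_i\|^2 = \|B_*^\T e_i\|^2 + \tr(\Psi)\,e_i^\T\Sigma_*e_i$. Summing over $\cG$ gives the bound on $\mathbb{E}(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plugin}]
Work on the event of Lemma~\ref{lem:sparse}. Let $\bar\beta = \bar\Omega\hat B$, $h = |\bar\beta|_0$ and $\Delta = D(\bar\beta - \beta_*)$. The case $h = 0$ is immediate. Otherwise, $Y^\T D\bar\beta = \hat B^\T\bar\Omega\hat B$ is symmetric, so $q(D\bar\beta) = 0$. Lemma~\ref{lem:sparse} with $H = \bar\beta$, together with \eqref{kyfan}, gives
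$$
\|D\beta_*\|_F - \|\Delta\|_F \leq \|D\bar\beta\|_F \leq C\|D\bar\beta\|_{(m_h)} \leq C\left( \|\Delta\|_F + m_h^{1/2}\|D\beta_*\| \right).
$$
Rearranging and dividing by $1 + C$ proves the theorem.
\end{proof}

\end{document}
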